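\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{theo}[lemm]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kwa}{\mathfrak{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ka}{\mathbf{k}}
\newcommand{\un}{\mathsf{U}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Background independent quantizations of the scalar field:\\
diffeomorphisms, Euler characteristic and corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study invariant states on the polymer *-algebra of a scalar field whose
momenta are labelled by regions of a manifold of dimension $N\ge2$.
Kami\'nski, Lewandowski and Bobie\'nski derived from homeomorphism invariance
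a family of states built from the Euler characteristic. The family exists for
semi-analytic regions, while for triangulable regions its existence was left
conditional. We show that the condition is false: the characteristic
functions of two bi-Lipschitz balls can add up to those of three. The
homeomorphism invariant state is therefore unique. In contrast, the Euler
characteristic is linear on all the $C^1$ images of semi-analytic regions, so
the family does exist with the full diffeomorphism group as its symmetry. We
then drop the homeomorphism invariance. For regions with $C^r$ boundary,
diffeomorphism invariance leaves exactly that family. For curved simplexes we
classify the $C^1$-diffeomorphism invariant states and find new ones, whose
momenta fluctuate at the corners. New states of this kind exist on the
semi-analytic algebra as well.
\end{abstract}

\section{Motivation}

A quantum field that is to be coupled to quantum gravity cannot refer to a
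fixed metric. In the canonical framework the diffeomorphisms of space should
act on it as symmetries, and the most direct way to achieve this is to find
an invariant state on the algebra of the basic variables. For the
holonomy-flux algebra of Loop Quantum Gravity (LQG) such a state is unique
under suitable hypotheses \cite{lost}. The analogous variables for a scalar
field are the polymer variables \cite{t1,als}. They come with one standard
invariant state.

Kami\'nski, Lewandowski and Bobie\'nski \cite{klb} found others. They labelled
the momenta by regions and assumed invariance under all the
\emph{homeomorphisms}. Then the momentum of a region acts on the vacuum as its
Euler characteristic times a fixed operator. We call the resulting states
\emph{Euler states}. They exist if the regions are semi-analytic. The
derivation, for piecewise analytic simplexes, is given in \cite{klo}, along
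with a uniqueness theorem for differentiable smearing functions. Three
problems remained. For triangulable regions the existence was only reduced to
a statement about balls. Semi-analytic regions are not preserved by smooth
diffeomorphisms. Finally, homeomorphism invariance is more than the physics
asks for.

In this paper we prove the following, in every dimension $N\ge2$.
\begin{enumerate}
\item The statement about balls is false. For triangulable regions the
standard state is the only homeomorphism invariant state. The same happens
already for bi-Lipschitz balls and bi-Lipschitz maps (Theorems \ref{five} and
\ref{unique}).
\item The Euler states extend from the semi-analytic regions to all their
$C^1$ images, and are invariant under all the $C^1$ diffeomorphisms
(Theorem \ref{C1}).
\item For regions with $C^r$ boundary, $1\le r\le\infty$, the
$C^r$-diffeomorphism invariant states are exactly the Euler states
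(Theorem \ref{smooth}).
\item For curved simplexes, the $C^1$-diffeomorphism invariant states
correspond to exchangeable states of the Euler characteristic and of cones
attached to the corners (Theorem \ref{corners}). The list of \cite{klb}
becomes incomplete, also for semi-analytic regions, once only diffeomorphism
invariance is required (Theorem \ref{gauss}).
\end{enumerate}

Several ideas are borrowed. Testing positivity against a family of equivalent
deformations goes back to \cite{lost,klo}. Our counterexample is an
Eilenberg--Mazur swindle \cite{maz}. The existence proof rests on Kashiwara's
characteristic cycles \cite{kas,ks}. Additivity of such cycles, and of the
Euler characteristic, is known for sets subanalytic in one analytic structure
\cite{ks,fu}, and for certain sets defined by differences of convex functions
under a non-degeneracy condition \cite{pr}. Here each set has its own
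analytic structure and nothing is assumed about the intersections. The closest
precedent for the corner states is due to Dziendzikowski and Oko{\l}\'ow
\cite{do}. They gave non-zero, sharp values to $U(1)$ fluxes through cone-like
faces, in a way invariant under analytic diffeomorphisms.

\section{Classical polymer variables and the regions}\label{classical}

Let $M$ be a connected smooth manifold without boundary, of dimension
$N\ge2$. We fix a compatible real-analytic structure, which always exists.
The polymer variables of a scalar field $\phi$ and its momentum density $\pi$
are
\begin{equation}
h_{k,x}=e^{ik\phi(x)},\qquad \pi(f)=\int_M f\pi ,
\end{equation}
where $k\in\R$, $x\in M$, and $f$ runs through a real vector space $\F$
spanned by the characteristic functions $\one_U$ of a family of open,
relatively compact regions. We write $\pi_U=\pi(\one_U)$. A homeomorphism
acts on functions by $\varphi f=f\circ\varphi^{-1}$.

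For $O\subset M$ open and $1\le r\le\infty$, let $G^r(O)$ be the group of the
$C^r$ diffeomorphisms joined to the identity by an isotopy compactly
supported in $O$. Put $G^r=G^r(M)$. We use two standard facts \cite{dt}.
\begin{itemize}
\item \emph{Fragmentation.} If $O$ is a union of open sets $O_j$, then the
groups $G^r(O_j)$ generate $G^r(O)$.
\item \emph{Disc theorem.} Two $C^r$ embeddings in $M$ of a neighbourhood of a
compact convex subset of $\R^N$ differ on that subset by an element of $G^r$,
provided they induce the same orientation when $M$ is orientable.
\end{itemize}
In particular the \emph{coordinate balls}, that is the round balls contained
with their closures in a smooth chart, form one $G^\infty$-orbit.

The spaces $\F$ we consider are spanned by the following regions.
\begin{itemize}
\item $\F^r$: the interiors of compact $N$-dimensional $C^r$ submanifolds
with boundary.
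\item $\F^\Delta$: the \emph{curved simplexes}, that is the open $N$-simplexes
contained with their closures in a $C^1$ chart. They form one $G^1$-orbit.
\item $\F^{\rm sa}$: the semi-analytic regions.
\item $\F^{\rm diff}$: the images of subanalytic regions \cite{bm} under all
the $C^1$ diffeomorphisms of $M$.
\item $\F^{\rm Lip}$: the images of coordinate balls under the group
$G^{\rm Lip}$ of compactly supported bi-Lipschitz homeomorphisms.
\item $\F^{\rm top}$: the \emph{triangulable} regions. By this we mean finite
disjoint unions of cells, a cell being the image, under a homeomorphism of
$M$, of an open simplex of any dimension whose closure lies in a smooth
chart. The group $G^{\rm top}$ consists of all the homeomorphisms.
\end{itemize}
A region with $C^r$ boundary is moved by an element of $G^r$ onto a region
with analytic boundary, by approximation of a defining function. Hence
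$\F^{\rm diff}$ contains $\F^r$, $\F^\Delta$ and $\F^{\rm sa}$.

An open $k$-simplex $\tau$ with $k<N$ is the wall dividing an open
$(k+1)$-simplex $\tau_0$ into two others, so
$\one_\tau=\one_{\tau_0}-\one_{\tau_1}-\one_{\tau_2}$. It follows that
$\F^{\rm top}$ is spanned by the $G^{\rm top}$-orbit of a coordinate ball. It
also follows that $\F^\Delta$ contains the characteristic function of every
polytope in a $C^1$ chart. By Whitehead's triangulation theorem \cite{dt},
$\F^\infty\subset\F^\Delta$.

\section{Quantum polymer *-algebra $\kwa(\F)$}

Let $\ka:M\to\R$ denote a finitely supported function, and put
$\ka(f)=\sum_x\ka(x)f(x)$.

\begin{defi}
The polymer *-algebra $\kwa(\F)$ is generated by elements $\hat h_\ka$ and by
commuting symmetric elements $\hat\pi(f)$, linear in $f\in\F$, subject to
\begin{equation}\label{rel}
\hat h_0=\hat1,\quad \hat h_\ka\hat h_{\ka'}=\hat h_{\ka+\ka'},\quad
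\hat h_\ka^*=\hat h_{-\ka},\quad
[\hat\pi(f),\hat h_\ka]=\ka(f)\,\hat h_\ka .
\end{equation}
\end{defi}

Here $\hat h_\ka$ quantizes $\prod_xh_{\ka(x),x}$. In \cite{klb,klo} the group
law of the $\hat h_\ka$ is imposed on the states instead of on the algebra,
which is equivalent. The sign of the commutator is that of \cite{klo}.

For a real vector space $E$, let $\Sym E$ be the complex symmetric algebra,
with the involution that fixes $E$. The momenta generate $\Sym\F$, and
\[
\kwa(\F)=\bigoplus_\ka\hat h_\ka\,\Sym\F .
\]
A homeomorphism preserving $\F$ acts on $\kwa(\F)$ through the labels $\ka$
and $f$.

\section{States on $\kwa(\F)$: the nature of the problem}

A state is a linear functional with $\langle A^*A\rangle\ge0$ and
$\langle\hat1\rangle=1$. Denote by $v(f)$ the class of $\hat\pi(f)$ in its GNS
Hilbert space, so that $\|v(f)\|^2=\langle\hat\pi(f)^2\rangle$. If the state is
invariant under a group, that group acts by unitary operators $\un_\varphi$,
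and
\begin{equation}
v(\varphi f)=\un_\varphi v(f).
\end{equation}

States are easy to produce. Take a linear map $Q:\F\to E$, extend it to the
symmetric algebras, and take a state $\sigma$ on $\Sym E$. Define
\begin{equation}\label{ext}
\langle\hat h_\ka\,p\rangle=\delta_{\ka,0}\,\sigma(Qp),\qquad p\in\Sym\F .
\end{equation}
For $A=\sum_\ka\hat h_\ka p_\ka$ the relations (\ref{rel}) give
$\langle A^*A\rangle=\sum_\ka\sigma\big((Qp_\ka)^*Qp_\ka\big)\ge0$.

\medskip\noindent{\bf Example.} The choice $E=0$ gives the \emph{standard
state} \cite{t1,als}. Suppose next that there is a linear functional $\chi$ on
$\F$ whose value on $\one_U$ is the Euler characteristic $\chi(U)$. Take
$E=\R$, $Q=\chi$, and a state $\mu$ on $\Sym\R=\C[t]$. The result is the
\emph{Euler state} of \cite{klb}:
\begin{equation}\label{euler}
\Big\langle\hat h_\ka\prod_{j=1}^n\hat\pi_{U_j}\Big\rangle_\mu
=\delta_{\ka,0}\;\mu(t^n)\prod_{j=1}^n\chi(U_j).
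\end{equation}

The difficulty lies in the linearity of $\chi$. It requires that for all balls
$B_i$ in the family and all integers $a_i$,
\begin{equation}\label{impl}
\sum_ia_i\one_{B_i}=0\quad\Longrightarrow\quad\sum_ia_i=0 .
\end{equation}
Whether this holds for the $G^{\rm top}$-orbit of a coordinate ball is the
condition left undecided in \cite{klb}. The Mayer--Vietoris argument is not
available, since two balls, even smooth ones, can intersect in infinitely many
components.

\section{Diffeomorphism invariant states: properties}\label{necessary}

Call a function \emph{straight} at $x$ if, in some $C^r$ chart around $x$, it
does not depend on the first coordinate.

\begin{lemm}\label{straight}
Suppose $G^r$ preserves $\F$ and the state. If $f\in\F$ is straight at every
point of an open set $O$, then $v(f)$ is fixed by $G^r(O)$.
\end{lemm}

\begin{proof}
By fragmentation it suffices to consider $\varphi\in G^r$ compactly supported
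in a coordinate cube in which $f$ does not depend on $x^1$. Put
$b=\varphi f-f$ and fix $n$. Choose $\theta_1,\dots,\theta_n\in G^r$,
supported in the cube and changing only the coordinate $x^1$, which squeeze
the support of $\varphi$ into $n$ disjoint slabs. Then $\theta_jf=f$. The maps
$\varphi_j=\theta_j\varphi\theta_j^{-1}$ have disjoint supports, and
$b_j:=\varphi_jf-f=\theta_jb$.

For $J\subset\{1,\dots,n\}$, the function $f+\sum_{j\in J}b_j$ is the image of
$f$ under $\prod_{j\in J}\varphi_j$. Its vector therefore has norm $\|v(f)\|$.
Subtracting the vectors for $J$ and for its complement, we obtain
\[
\Big\|\sum_{j=1}^n\pm\, v(b_j)\Big\|\le2\|v(f)\|
\]
for every choice of the signs. Square this and average over the signs. The
result is $n\|v(b)\|^2\le4\|v(f)\|^2$ for all $n$, so $v(b)=0$.
\end{proof}

Since $N\ge2$, a region with $C^r$ boundary has a characteristic function that
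is straight everywhere. In particular, all the coordinate balls define the
same vector $v(\one_B)$. This disposes of the position variables.

\begin{lemm}\label{reduce}
Suppose $\F$ contains the coordinate balls, and $G^\infty$ preserves $\F$ and
the state. If $Q:\F\to E$ is linear and onto, and $v$ vanishes on $\ker Q$,
then the state is given by (\ref{ext}) for a unique $\sigma$.
\end{lemm}

\begin{proof}
If $v(f)=0$, the Cauchy--Schwarz inequality gives
$\langle A\hat\pi(f)\rangle=\langle\hat\pi(f)A\rangle=0$ for all $A$. So the
restriction of the state to $\Sym\F$ factors through $\Sym E$. Given
$\ka\ne0$, take coordinate balls $B$ and $B'$ containing one point and no
point of the support of $\ka$, respectively. For $f=\one_B-\one_{B'}$ we have
$v(f)=0$ and $\ka(f)\ne0$, and
$0=\langle[\hat\pi(f),\hat h_\ka p]\rangle=\ka(f)\langle\hat h_\ka p\rangle$.
\end{proof}

\begin{prop}\label{morse}
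For every $G^r$-invariant state on $\kwa(\F^r)$ there is a vector $u$ such
that $v(\one_U)=\chi(U)\,u$ for all the regions $U$ with $C^r$ boundary.
\end{prop}

\begin{proof}
By Lemma \ref{straight}, $v$ is constant on the $G^r$-orbits in $\F^r$. We may
therefore assume that $U=\{g<0\}$, where $g$ is a smooth, proper Morse
function, bounded below, whose critical values are distinct and non-zero. The
vector of $\{g<c\}$ does not change while $c$ runs through an interval of
regular values.

Near a critical point of index $\lambda$ write $g=c-|y|^2+|z|^2$, with
$y\in\R^\lambda$. Following Milnor \cite[\S3]{mil}, fix a smooth $\beta$ with
$\beta(0)>1$, $-1<\beta'\le0$ and $\beta=0$ on $[2,\infty)$. For small
$\epsilon>0$ put
\[
\tilde g=g-\epsilon\,\beta\big((|y|^2+2|z|^2)/\epsilon\big)
\]
in the chart, and $\tilde g=g$ elsewhere. Then
$\{\tilde g<c+\epsilon\}=\{g<c+\epsilon\}$, and $\tilde g$ has no critical
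value in $[c-\epsilon,c+\epsilon]$. On passing $c$, the vector thus increases
by
\[
v\big(\one_{\{\tilde g<c-\epsilon\}}-\one_{\{g<c-\epsilon\}}\big).
\]
In the coordinates $(y,z)/\sqrt\epsilon$ the argument is a compactly supported
function that depends only on $\lambda$ and is invariant under the coordinate
reflections. By the disc theorem the increase is a vector $e_\lambda$
depending only on $\lambda$. Hence $v(\one_U)=\sum_\lambda c_\lambda
e_\lambda$, where $c_\lambda$ counts the critical points of index $\lambda$ in
$U$.

We can create a pair of critical points of indices $\lambda$ and $\lambda+1$
inside $U$ without changing $U$. So $e_\lambda+e_{\lambda+1}=0$, and
$v(\one_U)=\sum_\lambda(-1)^\lambda c_\lambda\,e_0=\chi(U)\,e_0$.
\end{proof}

To sum up, \emph{for regions with $C^r$ boundary the form (\ref{euler}) is
forced by diffeomorphism invariance alone.} It remains to decide when such
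states exist.

\section{The existence of the invariant states}

\subsection{Triangulable regions}

\begin{theo}\label{five}
There are five sets $B_1,\dots,B_5\subset M$ such that
\begin{equation}\label{23}
\one_{B_1}+\one_{B_2}=\one_{B_3}+\one_{B_4}+\one_{B_5},
\end{equation}
each being the image of a coordinate ball under a bi-Lipschitz homeomorphism
compactly supported in a chart. In particular (\ref{impl}) is false.
\end{theo}

\begin{proof}
We work in a chart identified with $\R^N$. Put $J=(0,1)^{N-2}$ and
$\mathbb H=\{x^N<0\}$. For $n\ge1$ define \emph{legs} and \emph{beams},
\[
L_n=(2n,2n+1)\times J\times[0,1],\qquad T_n=(2n,2n+3)\times J\times(1,2).
\]
The beam $T_n$ can rest on $L_n$ or on $L_{n+1}$. Each of the open sets
$\mathbb H\cup L_n\cup T_n$ and $\mathbb H\cup L_{n+1}\cup T_n$ is the interior
of a polyhedron obtained from $\overline{\mathbb H}$ by attaching four unit
cubes, one after another, each along a single facet. Pushing the boundary
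across these cubes (cellular moves, \cite[Ch.~4]{rs}) gives piecewise linear
homeomorphisms $\psi_n^-$ and $\psi_n^+$ that carry $\mathbb H$ onto the first
and the second set, respectively. We take them supported in the box
\[
R_n=[2n-\tfrac14,\,2n+\tfrac{13}4]\times[-1,2]^{N-2}\times[-1,3]
\]
and equal to translates of $\psi_1^\pm$. Boxes whose indices have the same
parity are disjoint.

The inversion $I(x)=x/|x|^2$ preserves $\mathbb H$. It maps the $R_n$ into the
ball $|x|\le4/7$, where they accumulate only at $0$. It is conformal with the
factor $|x|^{-2}$, and $\max_{R_n}|x|/\min_{R_n}|x|$ is bounded in $n$. So the
maps $I\psi_n^\pm I$, extended by the identity, and their inverses have
uniformly bounded derivatives. The product of these maps over any set of
indices of one parity converges uniformly, and so does its inverse. It is
therefore a compactly supported bi-Lipschitz homeomorphism.

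Apply such products to the half-ball $B_0=\mathbb H\cap\{|x|<1\}$. With primes
denoting the images under $I$, we obtain
\begin{align*}
B_1&=B_0\cup\bigcup_{n=1,3,\dots}(T_n'\cup L_{n+1}'),&
B_2&=B_0\cup\bigcup_{n=2,4,\dots}(T_n'\cup L_{n+1}'),\\
B_3&=B_0\cup\bigcup_{n=3,5,\dots}(T_n'\cup L_{n}'),&
B_4&=B_0\cup\bigcup_{n=2,4,\dots}(T_n'\cup L_{n}').
\end{align*}
Put $B_5=T_1'$. Each of $B_0$ and $B_5$ is a bounded convex open set in a
smooth chart, so a radial bi-Lipschitz map carries a coordinate ball onto it.
All the unions above are disjoint, and both sides of (\ref{23}) equal
\[
2\cdot\one_{B_0}+\sum_{n\ge1}\big(\one_{T_n'}+\one_{L_{n+1}'}\big).\qedhere
\]
\end{proof}

In words, moving every beam from its right leg to its left leg uses the same
legs and leaves the first beam free.

\begin{theo}\label{unique}
The standard state is the only $G^{\rm top}$-invariant state on
$\kwa(\F^{\rm top})$, and the only $G^{\rm Lip}$-invariant state on
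$\kwa(\F^{\rm Lip})$.
\end{theo}

\begin{proof}
Both groups contain $G^\infty$, so all the coordinate balls define the same
vector $u$. A group element equal to the identity on a non-empty open set
fixes some coordinate ball, and hence fixes $u$. So $v(\one_{B_i})=u$ for the
five balls, and (\ref{23}) reads $2u=3u$. Thus $u=0$. In both cases $\F$ is
spanned by the orbit of a coordinate ball, so $v=0$. Lemma \ref{reduce} with
$E=0$ completes the proof.
\end{proof}

\subsection{Differentiable regions}

We now show that such a relation cannot be produced with $C^1$ maps. We first
state the tools.

For $X\subset T^*M$ closed, let $H^j_X$ denote the cohomology with supports in
$X$. The coefficients are the pull-back of the real orientation sheaf of $M$.
Write $X|_Y$ for the part of $X$ over $Y\subset M$, and $T^*_SM$ for the
conormal bundle of a submanifold $S$. Poincar\'e--Alexander duality and the
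vanishing of $H^q_c(X)$ above the covering dimension \cite{dim} give, for
every open $\Omega\subset T^*M$,
\begin{equation}\label{van}
H^j_X(\Omega)=0\qquad\text{if}\quad j<2N-\dim X .
\end{equation}
Consequently, among supports of dimension at most $N$, enlarging the support
is injective on $H^N$, and a class in $H^N$ that vanishes locally is zero. We
identify classes under the enlargement. Recall also that a subset of an
$N$-manifold with empty interior has dimension less than $N$, and that a
countable union of closed sets of dimension at most $d$ has dimension at most
$d$ \cite{dim}.

Let $Z\in H^N_X(T^*M)$, and let $\alpha$ be a continuous covector field on an
open set $O$ with $\alpha^{-1}(X)$ compact. Put
$\ind(Z,\alpha)=\int_O\alpha^*Z$. This number is constant along homotopies
during which $\alpha^{-1}(X)$ stays in a compact set. If
$\alpha^{-1}(X)\subset\{x\}$ near $x$, let $\ind_x(Z,\alpha)$ be the index
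over a small neighbourhood of $x$. A $C^1$ diffeomorphism induces a
homeomorphism of $T^*M$. Hence it acts on $Z$ and $\alpha$ and preserves the
indices.

Let $V\subset M$ be locally closed, relatively compact and subanalytic. We use
the following results of Kashiwara \cite{kas}, \cite[Ch.~8, \S\S9.4--9.5]{ks}.
There is a subanalytic Whitney stratification of $M$, compatible with $V$ and
$\overline V$, such that the closed set
$\Lambda_V=\bigcup_{S\subset\overline V}T^*_SM$ supports a class
$\CC(V)\in H^N_{\Lambda_V}(T^*M)$ with two properties.
\begin{itemize}
\item[(K1)] The index on the zero section is $\chi_c(V)$, the Euler
characteristic with compact supports.
\item[(K2)] If $g$ is analytic near $x$ and
$(dg)^{-1}(\Lambda_V)\subset\{x\}$ near $x$, then $\ind_x(\CC(V),dg)$ is the
Euler characteristic of the stalk at $x$ of $R\Gamma_{\{g\ge g(x)\}}\R_V$.
Here $\R_V$ is the constant sheaf on $V$ extended by zero.
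\end{itemize}
For $g(y)=|y-x|^2$, the number in (K2) is $\one_V(x)$.

Such a $V$ is the difference of two nested subanalytic regions, so
$\one_{\varphi(V)}\in\F^{\rm diff}$ for every $C^1$ diffeomorphism $\varphi$.

\begin{theo}\label{C1}
Let $V_i$ be finitely many sets as above, $\varphi_i$ be $C^1$ diffeomorphisms
of $M$, and $a_i\in\R$. Put
\[
f=\sum_ia_i\one_{\varphi_i(V_i)},\qquad Z=\sum_ia_i\,\varphi_{i*}\CC(V_i).
\]
If $f$ vanishes on an open set $O_0$, then $Z$ vanishes over $O_0$.

In particular $\CC(f):=Z$ depends only on $f$, and the Euler characteristic of
regions extends to a linear functional $\chi$ on $\F^{\rm diff}$. For every
state $\mu$ on $\C[t]$, formula (\ref{euler}) defines a state on
$\kwa(\F^{\rm diff})$ invariant under all the $C^1$ diffeomorphisms.
\end{theo}

\begin{proof}
The class $Z$ is supported in $\Lambda=\bigcup_i\varphi_{i*}\Lambda_{V_i}$,
which has dimension at most $N$.

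\emph{Step 1: $Z$ determines $f$.} Call a continuous covector field $\alpha$
\emph{radial} at $x$ if $\alpha(x)=0$ and, in a chart, for some $c>0$ and all
$y\ne x$ near $x$,
\[
\alpha(y)\cdot(y-x)\ \ge\ c\,|\alpha(y)|\,|y-x|\ >\ 0 .
\]
The condition is convex in $\alpha$. It is preserved by $C^1$ changes of
coordinates, because
$\varphi(y)-\varphi(x)=D\varphi(y)(y-x)+o(|y-x|)$.

By Whitney's condition (b), the angle between $y-x$ and $T_yS$ tends to zero
as $y\to x$ within a stratum $S$. So a radial field avoids $\Lambda_V$ on a
punctured neighbourhood of $x$, which depends only on $c$ and on where the
inequality holds. The linear homotopy to $d|y-x|^2$ and (K2) then give
$\ind_x(\CC(V),\alpha)=\one_V(x)$. Transporting this by the $\varphi_i$ and
summing, we get
\begin{equation}\label{local}
\ind_x(Z,\alpha)=f(x)\qquad\text{for every $\alpha$ radial at $x$.}
\end{equation}

\emph{Step 2: $f$ determines $Z$.} Let $Y$ be the set of the points of $O_0$
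that have no neighbourhood over which $Z$ vanishes. It is closed in $O_0$, and
$Z$ vanishes over $O_0\setminus Y$. By the exact sequence for supports, $Z$ is
supported over $O_0$ in $\Lambda|_Y$. Suppose that $Y\ne\emptyset$.

Take a relatively compact open $O\subset O_0$ meeting $Y$. Transport the first
stratification by $\varphi_1$, and among its strata meeting $Y\cap O$ pick one
of the largest dimension, $S_1$. By the frontier condition, we can shrink $O$
around a point of $Y\cap S_1$ so that $Y\cap O\subset S_1$. Repeat this for
each $i$. We arrive at $\emptyset\ne Y\cap O\subset S_i$ for all $i$, where the
$S_i$ are $C^1$ submanifolds, and
\[
\Lambda|_{Y\cap O}\ \subset\ \bigcup_i\,(T^*_{S_i}M)|_{Y\cap O}.
\]

Suppose first that $Y\cap O$ has empty interior in each $S_i$. Then each term
on the right is closed in $T^*O$ and has empty interior in the $N$-manifold
$T^*_{S_i}M$. The union has dimension less than $N$, so $Z=0$ over $O$ by
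(\ref{van}). This contradicts the definition of $Y$.

Otherwise $Y\cap O$ contains a non-empty open subset of some $S_i$. Shrink $O$
to a $C^1$ coordinate cube in which $S=Y\cap O$ is a coordinate plane, and take
$x\in S$. For every $j$, the inclusion $S\subset S_j$ gives
$(T^*_{S_j}M)|_S\subset T^*_SM$. So $Z$ is supported over $O$ in $T^*_SM$. The
pair $(T^*O,T^*_SM)$ is homeomorphic to $(\R^{2N},\R^N)$, hence $Z$ is over $O$
a multiple $a$ of the Thom class. In the coordinates of the cube, the radial
field $d|y-x|^2$ meets $T^*_SM$ once and transversally. By (\ref{local}),
$a=\pm f(x)=0$. This is again a contradiction, so $Y=\emptyset$.

\emph{Step 3.} Define $\chi(f)=(-1)^N\ind(\CC(f),0)$. Diffeomorphisms preserve
the zero section, so $\chi$ is invariant. For a region $U=\varphi(V)$, (K1)
and Poincar\'e duality give $\chi(\one_U)=(-1)^N\chi_c(V)=\chi(U)$. The states
are given by (\ref{ext}) with $Q=\chi$.
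\end{proof}

On $\kwa(\F^{\rm sa})$ these states restrict to those of \cite{klb}. By
Theorem \ref{five}, the class $C^1$ cannot be replaced by bi-Lipschitz.

\begin{theo}\label{smooth}
Let $1\le r\le\infty$. The $G^r$-invariant states on $\kwa(\F^r)$ are exactly
the Euler states, one for each state $\mu$ on $\C[t]$. They are invariant
under all the $C^r$ diffeomorphisms.
\end{theo}

\begin{proof}
The existence and the invariance follow from Theorem \ref{C1}. Conversely,
Proposition \ref{morse} shows that $v$ vanishes on $\ker\chi$, and
Lemma \ref{reduce} applies.
\end{proof}

\section{Regions with corners: the new states}

A homeomorphism can round off a corner, but a diffeomorphism cannot. We now
determine what an invariant state can register of the corners.

\subsection{The corner functions}

Let $f\in\F^{\rm diff}$, with $\Lambda$ as in the proof of Theorem \ref{C1},
and let $x\in M$. Put
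$\Sigma_x=T^*_xM\cap\overline{\Lambda\setminus T^*_xM}$. This is a finite
union of linear images of frontiers of subanalytic sets of dimension at most
$N$. So it is a closed conic subanalytic set of dimension less than $N$. For
$\xi\in T^*_xM\setminus\Sigma_x$ define
\begin{equation}
m_x(f)(\xi)=\ind_x(\CC(f),\alpha),\qquad \alpha(x)=\xi .
\end{equation}
By homotopy invariance this does not depend on the continuous field $\alpha$,
and it is locally constant in $\xi$. We regard $m_x(f)$ as a conic step
function on $T^*_xM$, defined almost everywhere. By Theorem \ref{C1}, it is
linear in $f$, depends only on the germ of $f$ at $x$, and is covariant under
$C^1$ diffeomorphisms. It vanishes unless $x$ is one of the finitely many
point strata contributing to $\Lambda$.

Let $K$ be a closed convex polyhedral cone in an analytic chart centred at
$x$. For a generic linear $g=\xi$, the number in (K2) is
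$1-\chi(K\cap\{\xi<0\})$. Therefore
\begin{equation}\label{dual}
m_x(\one_K)=\one_{K^*},\qquad K^*=\{\xi:\ \xi\ge0\text{ on }K\}.
\end{equation}
This vanishes almost everywhere if $K$ contains a line. In particular $m_x$
vanishes on $\F^1$.

Let $W$ be the span of the characteristic functions of polyhedral cones in
$(\R^N)^*$, modulo equality almost everywhere. Let $W_x$ be the same space
for $T^*_xM$. By (\ref{dual}) and the covariance, we have a $G^1$-equivariant
map
\begin{equation}\label{Q}
Q:\F^\Delta\to\R\oplus\bigoplus_{x\in M}W_x,\qquad
Qf=\big(\chi(f),\,(m_x(f))_x\big).
\end{equation}
Put $\Gamma=GL^+(N,\R)$ if $M$ is orientable, and $\Gamma=GL(N,\R)$ otherwise.
Identify each $W_x$ with $W$ by a frame, positively oriented in the first
case, and write $\mathfrak C=\Sym W$.

\subsection{The classification}

\begin{theo}\label{corners}
The $G^1$-invariant states on $\kwa(\F^\Delta)$ correspond bijectively to the
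states $\sigma$ on the algebraic tensor product
$\C[t]\otimes\mathfrak C\otimes\mathfrak C\otimes\cdots$ which are invariant
under the finite permutations of the factors $\mathfrak C$ and under $\Gamma$
acting on any single factor. The correspondence is
\begin{equation}\label{cornerstate}
\Big\langle\hat h_\ka\prod_{j=1}^n\hat\pi(f_j)\Big\rangle
=\delta_{\ka,0}\;\sigma\Big(\prod_{j=1}^n
\Big(\chi(f_j)\,t+\sum_i m_{x_i}(f_j)^{(i)}\Big)\Big).
\end{equation}
Here $x_1,x_2,\dots$ are the distinct points at which some $m_x(f_j)$ is
non-zero, and the superscript $(i)$ places an element in the $i$-th factor
$\mathfrak C$.
\end{theo}

\begin{proof}
Fix an invariant state. Let $P_O$ be the orthogonal projection onto the
vectors fixed by $G^1(O)$. These projections increase as $O$ shrinks, so we
can define
\[
w_x(f)=\lim_{O\downarrow x}\,(1-P_O)\,v(f).
\]
By Lemma \ref{straight}, $w_x(f)=0$ if $f$ is straight at $x$. In particular
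$w_x(f)$ depends only on the germ of $f$ at $x$.

\emph{Step 1: there is a vector $u$ such that, for all $f\in\F^\Delta$,}
\begin{equation}\label{split}
v(f)=\chi(f)\,u+\sum_xw_x(f).
\end{equation}
By linearity, let $f$ be the characteristic function of a curved simplex, with
the vertex set $A$. It is straight off $A$, so $v(f)$ is fixed by
$G^1(M\setminus A)$. Choose small coordinate balls $O_a$, centred at the
points $a\in A$, with disjoint closures.

A smaller concentric ball $O_a'$ is carried onto $O_a$ by a radial element of
$G^1(M\setminus A)$. That element conjugates $P_{O_a'}$ into $P_{O_a}$ and
fixes $v(f)$. So $\|P_{O_a'}v(f)\|=\|P_{O_a}v(f)\|$. Since
$P_{O_a}\le P_{O_a'}$, the two vectors coincide, and
$w_a(f)=(1-P_{O_a})v(f)$.

Let $a\ne b$, $\varphi\in G^1(O_a)$ and $\psi\in G^1(O_b)$. The two groups
commute, and $\varphi$ fixes $f-\psi f$. Thus
$(1-\un_\varphi)(1-\un_\psi)v(f)=0$ for all such $\varphi,\psi$, which implies
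$(1-P_{O_a})(1-P_{O_b})v(f)=0$. Expanding the product of the commuting
projections, we find
\[
v(f)-\sum_aw_a(f)=\prod_aP_{O_a}\,v(f)=\prod_aP_{O_a'}\,v(f).
\]
The middle expression is fixed by each $G^1(O_a)$. The last one is fixed by
$G^1(M\setminus\bigcup_a\overline{O_a'})$. By fragmentation this vector is
fixed by $G^1$, so it equals $P_Mv(f)$. The curved simplexes form one orbit,
hence $P_Mv(f)$ is the same vector $u$ for all of them. This proves
(\ref{split}).

\emph{Step 2: if $m_x(f)=0$, then $w_x(f)=0$.} Use an analytic chart centred
at $x$. The germ of $f$ is a linear combination of germs $\varphi\one_K$,
where $K$ is a closed convex polyhedral cone and $\varphi$ is a $C^1$ germ with
$\varphi(0)=0$ and $D\varphi(0)=\mathrm{id}$. We claim that
\begin{equation}\label{tangent}
w_x(\varphi\one_K)=w_x(\one_K).
\end{equation}

Near a non-zero vector $e$, the cone $K$ coincides with its tangent cone at
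$e$, which is invariant under the translations along $e$. (It is empty if
$e\notin K$.) So $\R^N\setminus\{0\}$ is covered by finitely many open cones
$\Omega_l$, on each of which $K$ coincides with a polyhedral cone $K_l$
invariant along a line. Take a smooth partition of unity $\beta_l$,
homogeneous of degree zero and subordinate to this cover. Put
\[
\varphi_l=\mathrm{id}+(\beta_1+\dots+\beta_l)(\varphi-\mathrm{id}),\qquad
\varphi_0=\mathrm{id}.
\]
We have $|D\beta_l(y)|=O(1/|y|)$ and $\varphi(y)-y=o(|y|)$. Hence each
$\varphi_l$ is the germ of a $C^1$ diffeomorphism, and the last one is
$\varphi$.

The maps $\varphi_l$ and $\varphi_{l-1}$ agree off $\Omega_l$, while
$\one_K-\one_{K_l}$ vanishes on $\Omega_l$. Therefore
\[
\varphi_l\one_K-\varphi_{l-1}\one_K=\varphi_l\one_{K_l}-\varphi_{l-1}\one_{K_l}.
\]
Both terms on the right are straight at $x$. Summing over $l$ gives
(\ref{tangent}).

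The same identity holds for $m_x$, by the covariance. So we may assume that
the germ of $f$ is $\sum_ja_j\one_{K_j}$. By (\ref{dual}),
$\sum_ja_j\one_{K_j^*}$ vanishes almost everywhere. Subdividing by finitely
many hyperplanes, we can write it as $\sum_lb_l\one_{C_l}$, where the $C_l$ are
closed convex polyhedral cones of dimension less than $N$. The polarity
$\one_K\mapsto\one_{K^*}$ is an involution and respects linear relations
\cite[Ch.~IV, Thm.~1.5]{bar}. Thus
$\sum_ja_j\one_{K_j}=\sum_lb_l\one_{C_l^*}$. Each $C_l^*$ contains a line, so
its characteristic function is straight, and $w_x(f)=0$.

\emph{Step 3: $Q$ is onto.} A coordinate ball is mapped to $(1,0)$. The second
summand in (\ref{Q}) is spanned by the \emph{corners} $\gamma$, that is the
characteristic functions of simplicial $N$-dimensional cones in the spaces
$T^*_xM$. By (\ref{dual}), the second component of the image of a closed
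curved simplex is a sum of $N+1$ corners, and one of them can be prescribed.
An element of $G^1$ can carry that corner to any other corner based off the
remaining vertices, while being the identity near those vertices. So the
image of $Q$ contains every difference $\gamma-\gamma'$. It then contains
$(N+1)\gamma$, and hence $\gamma$.

\emph{Step 4.} By Steps 1 and 2, $v$ vanishes on $\ker Q$. By Step 3 and
Lemma \ref{reduce}, the invariant states correspond through (\ref{ext}) to the
$G^1$-invariant states on $\C[t]\otimes\bigotimes_{x\in M}\mathfrak C$. Each
element of this algebra involves finitely many points. The group $G^1$ carries
any $n$ distinct points to any other $n$ distinct points, with arbitrary
derivatives in $\Gamma$. So the invariance means that the restriction of the
state to $n$ points does not depend on the points or on their order, and is
$\Gamma$-invariant in each factor. A consistent sequence of such restrictions
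is the same thing as a state $\sigma$ as in the theorem.
\end{proof}

The data $\sigma$ do not depend on $M$, except through its dimension and its
orientability. The Euler states are those for which $\sigma$ vanishes on the
ideal generated by the copies of $W$. We now show that there are others.

\subsection{Gaussian corner states}

We need a linearly invariant quadratic form on conic subanalytic step
functions. The construction follows Hadwiger's flag invariants of polytopes
\cite{had}.

Let $m$ be such a function on a $d$-dimensional vector space. It is locally
constant off a closed conic subanalytic set $\Sigma$ of dimension less than
$d$. For a linear hyperplane $\Pi$, let $j_\Pi m$ be the jump of $m$ across
$\Pi$, taken with either co-orientation. It is defined off
$\overline{\Sigma\setminus\Pi}$, hence almost everywhere in $\Pi$, and it is
again a conic subanalytic step function. Decompose $\Sigma$ into finitely many
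connected conic analytic strata. If $j_\Pi m\ne0$, some $(d-1)$-dimensional
stratum meets $\Pi$ in a set of positive measure, and so lies in $\Pi$. This
happens for finitely many $\Pi$. Define recursively
\begin{equation}
q(m)=\sum_\Pi q(j_\Pi m)\quad(d\ge2),\qquad
q(m)=m(1)^2+m(-1)^2\quad(d=1).
\end{equation}
This is a non-negative quadratic form, invariant under all the linear
isomorphisms. By induction, its value on a simplicial cone is $d!$.

\begin{theo}\label{gauss}
Let $\mu$ be a state on $\C[t]$ and let $s>0$. Let $\Phi(f)$ be centred
Gaussian variables, linear in $f\in\F^{\rm diff}$, of the variance
$s\sum_xq(m_x(f))$. Then
\begin{equation}
\Big\langle\hat h_\ka\prod_j\hat\pi(f_j)\Big\rangle_{\mu,s}
=\delta_{\ka,0}\;(\mu\otimes\mathbb E)\Big(\prod_j\big(\chi(f_j)\,t+\Phi(f_j)\big)\Big)
\end{equation}
defines a state on $\kwa(\F^{\rm diff})$ invariant under all the $C^1$
diffeomorphisms. Its restrictions to $\kwa(\F^\Delta)$ and to
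$\kwa(\F^{\rm sa})$ are not Euler states.
\end{theo}

\begin{proof}
The functional is of the form (\ref{ext}), so it is a state. It is invariant
because $\chi$ and $\sum_xq(m_x(\cdot))$ are.

At a vertex, an open simplex $\tau$ has the germ
$\prod_i\one_{\{\ell_i>0\}}=\prod_i(1-\one_{\{\ell_i\le0\}})$, with $N$
independent linear forms $\ell_i$. In the expansion, every term but one is a
cone containing a line. So $m_x(\one_\tau)$ is, up to the sign, the
characteristic function of a simplicial cone. At the other points
$m_x(\one_\tau)=0$. For a simplex $\tau$ and a round ball $B$ in an analytic
chart we get
\begin{equation}\label{var}
\langle\hat\pi_\tau^2\rangle_{\mu,s}=\mu(t^2)+s\,(N+1)!\,,\qquad
\langle\hat\pi_B^2\rangle_{\mu,s}=\mu(t^2).
\end{equation}
Both regions are semi-analytic and have the Euler characteristic $1$, so
(\ref{euler}) fails.
\end{proof}

The semi-analytic diffeomorphisms used in LQG are of class $C^1$ at least, so
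they preserve these states. The classification of \cite{klb} on
$\kwa(\F^{\rm sa})$ therefore does need the homeomorphism invariance.

\section{The corresponding GNS representations}

All the states we have found are of the form (\ref{ext}). Let $\rho_\sigma$ be
the GNS representation of $\sigma$, with the domain $\mathcal D_\sigma$. Let
${\rm Cyl}$ be the span of orthonormal vectors $|\ka\rangle$. By (\ref{rel}),
the GNS representation of the state (\ref{ext}) with $Q$ onto acts in
${\rm Cyl}\otimes\mathcal D_\sigma$ by
\begin{align}
\rho(\hat h_{\ka'})\,|\ka\rangle\otimes\psi&=|\ka+\ka'\rangle\otimes\psi,\\
\rho(\hat\pi(f))\,|\ka\rangle\otimes\psi&=
|\ka\rangle\otimes\big(\ka(f)+\rho_\sigma(Qf)\big)\psi .
\end{align}
For the Euler states these are the formulae of \cite{klb}. They now hold for
all the $C^1$ images of semi-analytic regions, and all the $C^1$
diffeomorphisms act unitarily.

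For a Gaussian corner state with $\mu$ the evaluation at $t_0\in\R$, the domain
$\mathcal D_\sigma$ consists of the polynomials in the variables $\Phi(f)$, and
\[
\rho(\hat\pi(f))=\ka(f)+t_0\,\chi(f)+\Phi(f).
\]
These operators are essentially self-adjoint, since the polynomials are
analytic vectors for a Gaussian variable. The $\Phi(f)$ commute with the whole
algebra, but the diffeomorphisms move them.

Different pairs $(t_0,s)$ give inequivalent GNS representations. Indeed, take
curved simplexes $\tau_n$ with disjoint closures. A unit vector in the domain
involves finitely many points of $M$, so $\overline{\tau_n}$ misses them for
large $n$. In that vector $\rho(\hat\pi_{\tau_n})$ then has the mean $t_0$ and
the variance $s\,(N+1)!$.

We have not classified the diffeomorphism invariant states on
$\kwa(\F^{\rm sa})$ or $\kwa(\F^{\rm diff})$. The proof of
Theorem \ref{corners} uses the fact that a curved simplex is straight away
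from its vertices, and a general semi-analytic region need not be straight
along its singular strata.

\begin{thebibliography}{99}
\bibitem{lost} Lewandowski J, Oko{\l}\'ow A, Sahlmann H, Thiemann T 2006
Uniqueness of diffeomorphism invariant states on holonomy-flux algebras
{\it Commun. Math. Phys.} {\bf 267} 703 [gr-qc/0504147]\\
Fleischhack C 2009 Representations of the Weyl algebra in quantum geometry
{\it Commun. Math. Phys.} {\bf 285} 67 [math-ph/0407006]
\bibitem{t1} Thiemann T 1998 Kinematical Hilbert spaces for fermionic and
Higgs quantum field theories {\it Class. Quant. Grav.} {\bf 15} 1487
[gr-qc/9705021]
\bibitem{als} Ashtekar A, Lewandowski J, Sahlmann H 2003 Polymer and Fock
representations for a scalar field {\it Class. Quant. Grav.} {\bf 20} L11
[gr-qc/0211012]
\bibitem{klb} Kami\'nski W, Lewandowski J, Bobie\'nski M 2005 Background
independent quantizations: the scalar field I [gr-qc/0508091]
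\bibitem{klo} Kami\'nski W, Lewandowski J, Oko{\l}\'ow A 2006 Background
independent quantizations: the scalar field II [gr-qc/0604112]
\bibitem{maz} Mazur B 1959 On embeddings of spheres
{\it Bull. Amer. Math. Soc.} {\bf 65} 59
\bibitem{kas} Kashiwara M 1985 Index theorem for constructible sheaves
{\it Ast\'erisque} {\bf 130} 193
\bibitem{ks} Kashiwara M, Schapira P 1990 {\it Sheaves on Manifolds}
(Springer)
\bibitem{fu} Fu J H G 1994 Curvature measures of subanalytic sets
{\it Amer. J. Math.} {\bf 116} 819
\bibitem{pr} Pokorn\'y D, Rataj J 2013 Normal cycles and curvature measures of
sets with d.c.\ boundary {\it Adv. Math.} {\bf 248} 963 [arXiv:1209.2305]
\bibitem{do} Dziendzikowski M, Oko{\l}\'ow A 2010 New diffeomorphism invariant
states on a holonomy-flux algebra {\it Class. Quant. Grav.} {\bf 27} 225005
[arXiv:0912.1278]
\bibitem{dt} Hirsch M W 1976 {\it Differential Topology} (Springer)\\
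Banyaga A 1997 {\it The Structure of Classical Diffeomorphism Groups}
(Kluwer)\\
Munkres J R 1966 {\it Elementary Differential Topology} (Princeton University
Press)
\bibitem{bm} Bierstone E, Milman P D 1988 Semianalytic and subanalytic sets
{\it Publ. Math. IHES} {\bf 67} 5
\bibitem{mil} Milnor J 1963 {\it Morse Theory} (Princeton University Press)
\bibitem{rs} Rourke C P, Sanderson B J 1972 {\it Introduction to
Piecewise-Linear Topology} (Springer)
\bibitem{dim} Hurewicz W, Wallman H 1941 {\it Dimension Theory} (Princeton
University Press)\\
Bredon G E 1997 {\it Sheaf Theory} 2nd edn (Springer)
\bibitem{bar} Barvinok A 2002 {\it A Course in Convexity} (American
Mathematical Society)
\bibitem{had} Hadwiger H 1957 {\it Vorlesungen \"uber Inhalt, Oberfl\"ache und
Isoperimetrie} (Springer)
\end{thebibliography}
\end{document}
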